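\documentclass[a4paper,12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}_n(\CC)}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\title[The fibred density property for the spectral ball]{A short proof of the fibred density property for the spectral ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrist and Kutzschebauch proved that the spectral ball, fibred by the characteristic polynomial, has the fibred density property, and that overshears, M\"obius transformations and transposition generate a dense subgroup of its automorphism group. We give a short proof. The Lie algebra computation at its centre is reduced to one bracket identity for the powers of a diagonal linear form.
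\end{abstract}

\maketitle

\section{Introduction and Results}

The work of Anders\'en \cite{A} and Anders\'en--Lempert \cite{AL} shows that overshears generate a dense subgroup of the automorphism group of $\CC^n$, $n \geq 2$. Varolin \cite{V2} turned the underlying statement about vector fields into a definition, the density property; see \cite{FK} for a survey. Andrist and Kutzschebauch \cite{AK} extended this notion to maps with possibly singular fibres. Density always refers to the compact-open topology.

\begin{definition}
Let $\pi$ be a holomorphic map between complex manifolds. A holomorphic vector field $V$ on its source is \emph{fibre-preserving} if $d\pi(V) = 0$. The map has the \emph{fibred density property} if the $\CC$-complete fibre-preserving fields generate a dense subalgebra of the Lie algebra of all fibre-preserving fields.
\end{definition}

Let $M$ be the space of complex $n \times n$ matrices $X = (x_{ab})$, where $n \geq 2$. Define $\pi = (\pi_1, \dots, \pi_n) \colon M \to \CC^n$ by letting $\pi_j(X)$ be the $j$-th elementary symmetric function of the eigenvalues of $X$.

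\begin{definition}
The \emph{spectral ball} is $\Omega_n := \{ X \in M : \rho(X) < 1 \}$, where $\rho$ is the spectral radius. Its \emph{M\"obius transformations} are the automorphisms
\[
X \mapsto \gamma (X - \alpha I)(I - \overline{\alpha} X)^{-1}, \qquad |\alpha| < 1, \quad |\gamma| = 1 .
\]
\end{definition}

Ransford and White \cite{RW} began the investigation of $\Aut(\Omega_n)$. The second of the following theorems is due to Kosi\'nski \cite{K} for $n = 2$. In general they are Theorems 4.6 and 1.7 of \cite{AK}. Shears and overshears are defined in section \ref{secshear}.

\begin{theorem}
\label{thmfibred}
Let $\Omega \subseteq M$ be a Runge domain with $\pi^{-1}(\pi(\Omega)) = \Omega$, for instance $M$ or $\Omega_n$. Then $\pi|_\Omega$ has the fibred density property.
\end{theorem}

\begin{theorem}
\label{thmdense}
The group generated by the M\"obius transformations, the transposition and the $\SL$-shears and $\SL$-overshears is dense in $\Aut(\Omega_n)$.
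\end{theorem}

The difficulty is to show that overshear fields generate all fields $X \mapsto [P(X), X]$ with polynomial $P$. In \cite[Proposition 4.5]{AK} this is done monomial by monomial, by induction on the degree. The degrees one and two and the size $n = 2$ need arguments of their own, and the trace is adjoined afterwards.

We use powers of linear forms instead of monomials. Up to conjugation, a generic linear form $\ell$ on $M$ involves only the diagonal entries. Let $\Theta$ and $\Xi$ be the fields $X \mapsto [A, X]$ for $A = E_{ab}$ and $A = E_{aa} - E_{bb}$, where $E_{ab}$ denotes a matrix unit and $a \neq b$. Then
\begin{equation}
\label{eqkey}
2\, \ell^d \Theta = d\, [\ell \Theta, \ell^{d-1} \Xi] - (d-1)\, [\Theta, \ell^d \Xi] \qquad (d \geq 1),
\end{equation}
and all four fields in the brackets are already overshear fields. So there is no induction and no case distinction, and the trace needs no attention. This is Proposition \ref{propmain}.

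Several ingredients have earlier sources. Powers of linear forms go back to Anders\'en's work in $\CC^n$. T\'oth and Varolin \cite{TV1,TV2} exploited the action of a semisimple group on the Lie algebra generated by overshears. Cancelling a term between two brackets is the device behind the compatible pairs of Kaliman and Kutzschebauch \cite{KK}. The closest relative of \eqref{eqkey} is a step in the induction of \cite{AK}, with the entry $x_{12}$ in place of $\ell$. There the fields in the brackets are not overshear fields and have to be constructed first.

The passage from Proposition \ref{propmain} to the two theorems follows \cite{K,AK}. It uses Euler's method, a division theorem of Dixmier \cite{D}, and the normalization of automorphisms from \cite{RW}. We include proofs of the first two and, as in \cite{AK}, quote the third. No result of \cite{AK} is used. We do not revisit the further theorem of \cite{AK} that the dense subgroup is meagre.

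The proof in \cite{AK} needs only overshear fields with monomial coefficients of degree at most two. Section \ref{secfinite}, which is not required for the theorems above, recovers this refinement with a smaller set of generators. For finite sets of complete generators on other varieties see \cite{An,JC}.

\section{Anders\'en--Lempert approximation}
\label{secAL}

We need the following standard form of Euler's method, cf.\ \cite{AL} and \cite[Chapter 4]{F}.

\begin{proposition}
\label{propeuler}
Let $\mathcal{S}$ be a set of $\CC$-complete holomorphic vector fields on a domain $\Omega \subseteq \CC^N$, and let $\Gamma$ be the group generated by their flow maps. Let $F_t \in \Aut(\Omega)$, $0 \leq t \leq 1$, be such that $F_0 = \id$ and both $F_t(x)$ and $F_t^{-1}(x)$ are smooth in $(t,x)$. If each field $V_t := \dot F_t \circ F_t^{-1}$ lies in the closure of the Lie algebra generated by $\mathcal{S}$, then $F_1$ lies in the closure of $\Gamma$.
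\end{proposition}

\begin{proof}
Let $E$ be the linear span of the fields $\gamma_* W$ with $\gamma \in \Gamma$ and $W \in \mathcal{S}$. Its closure $\overline{E}$ is $\Gamma$-invariant. Differentiating along the flow of $W \in \mathcal{S}$ gives $[W, \overline{E}] \subseteq \overline{E}$, so $V_t \in \overline{E}$ for all $t$. Each $U \in E$ is a finite sum of fields whose flows lie in $\Gamma$. The composition of their time-$h$ maps is an element of $\Gamma$ of the form $x \mapsto x + hU(x) + O(h^2)$, uniformly on compacts.

Fix a compact $K \subset \Omega$. Choose $r > 0$ such that the closed $r$-neighbourhood $L$ of $\bigcup_t F_t(K)$ lies in $\Omega$. Let $C$ be a common Lipschitz constant of the $V_t$ on $L$, and let $0 < 3 \varepsilon e^C < r$. Finitely many elements of $E$ suffice to approximate every $V_t$ within $\varepsilon$ on $L$. Hence, for large $m$ and $h = 1/m$, there are $\gamma_0, \dots, \gamma_{m-1} \in \Gamma$ with
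\begin{align*}
|\gamma_k - \id - h V_{kh}| &\leq 2 \varepsilon h \quad \text{on } L, \\
|F_{(k+1)h} - F_{kh} - h V_{kh} \circ F_{kh}| &\leq \varepsilon h \quad \text{on } K.
\end{align*}
The errors $e_k := \sup_K |\gamma_{k-1} \circ \dots \circ \gamma_0 - F_{kh}|$ satisfy $e_0 = 0$, and $e_{k+1} \leq (1 + Ch) e_k + 3 \varepsilon h$ whenever $e_k \leq r$. It follows that $e_k \leq 3 \varepsilon k h (1 + Ch)^k \leq 3 \varepsilon e^C$ for all $k \leq m$. Since $\varepsilon$ can be arbitrarily small, this proves the claim.
\end{proof}

\section{Shears, overshears and linear forms}
\label{secshear}

For $A, B \in M$ define a vector field and a linear form on $M$ by
\[
\Theta_A(X) := [A, X], \qquad \ell_B(X) := \tr(BX).
\]
Vector fields act on functions as derivations, and their bracket is the commutator. From $\tr(B[A,X]) = \tr([B,A]X)$ and the Jacobi identity we get
\begin{equation}
\label{eqrules}
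\Theta_A (\ell_B) = \ell_{[B,A]}, \qquad [\Theta_A, \Theta_C] = \Theta_{[C,A]} .
\end{equation}
Write $\Theta_{ab}$ for $\Theta_A$ with $A = E_{ab}$, $a \neq b$, and $\Xi_a$ for $\Theta_A$ with $A = E_{aa} - E_{a+1,a+1}$. Since $\Theta_I = 0$, the $\Theta_{ab}$ and $\Xi_a$ span the space of all $\Theta_A$.

\begin{definition}[cf.\ \cite{V1}]
Let $f$ be holomorphic on a conjugation-invariant domain $\Omega \subseteq M$. The field $f \Theta_A$ is a \emph{shear field} if $\Theta_A(f) = 0$, and an \emph{overshear field} if $\Theta_A^2(f) = 0$. The time-one maps of these fields are the \emph{$\SL$-shears} and \emph{$\SL$-overshears}.
\end{definition}

Overshear fields are fibre-preserving, and they are $\CC$-complete on $\Omega$. Indeed, the flow of $\Theta_A$ is $\phi_\tau(X) = e^{\tau A} X e^{-\tau A}$, and $\Theta_A^2(f) = 0$ gives $f(\phi_\tau(X)) = f(X) + \tau\, \Theta_A(f)(X)$. So the integral curve of $f \Theta_A$ through $X$ is $\phi_{\tau(t)}(X)$, where $\tau$ is the entire solution of the linear equation
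\[
\dot\tau = f(X) + \tau\, \Theta_A(f)(X), \qquad \tau(0) = 0 .
\]
All flow maps of an overshear field are overshears, because constant multiples of overshear fields are overshear fields.

\begin{lemma}
\label{lemconj}
Let $\mathcal{B}$ be a Lie algebra of polynomial vector fields on $M$ containing all $\Theta_{ab}$. If $\mathcal{B}$ contains $\ell_B^d\, \Theta_A$, then it contains $\ell_{GBG^{-1}}^d\, \Theta_{GAG^{-1}}$ for every $G \in \SL$.
\end{lemma}

\begin{proof}
The second field is the push-forward of the first under $X \mapsto GXG^{-1}$. The elements of $\mathcal{B}$ of degree at most $d+1$ form a finite-dimensional space. This space is stable under the bracket with the linear field $\Theta_{ab}$, hence under its flow, which is conjugation by $e^{tE_{ab}}$. These matrices generate $\SL$.
\end{proof}

\section{The fibred density property and the automorphism group}
\label{secmain}

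\begin{definition}
Let $\mathcal{L}$ be the Lie algebra spanned by the fields $f \Theta_A$ with $f \in \CC[M]$ and $A \in M$. Equivalently, $\mathcal{L}$ consists of the fields $X \mapsto [P(X), X]$ with $P \colon M \to M$ polynomial. Let $\mathcal{A} \subseteq \mathcal{L}$ be the subalgebra generated by the polynomial overshear fields of the form $f \Theta_{ab}$ or $f \Xi_a$.
\end{definition}

\begin{proposition}
\label{propmain}
$\mathcal{A} = \mathcal{L}$.
\end{proposition}

\begin{proof}
Let $B$ be diagonal and $\ell := \ell_B$. By \eqref{eqrules} we have $\Xi_c(\ell) = 0$ and $\Theta_{ab}^2(\ell) = 0$, the latter because $[B, E_{ab}]$ is a multiple of $E_{ab}$. Thus $\mathcal{A}$ contains $\Theta_{ab}$, $\ell \Theta_{ab}$ and $\ell^j \Xi_c$ for all $j \geq 0$.

Put $\Theta := \Theta_{ab}$ and $\Xi := \Theta_{E_{aa} - E_{bb}}$. Then $\Xi$ is a linear combination of the $\Xi_c$, and $[\Theta, \Xi] = 2 \Theta$ by \eqref{eqrules}. Since $\Xi(\ell) = 0$, the Leibniz rule gives
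\begin{equation}
\label{eqbracket}
[\ell^{d-j} \Theta, \ell^j \Xi] = 2\, \ell^d \Theta + j\, \ell^{d-1} \Theta(\ell)\, \Xi \qquad (d \geq 1, \; 0 \leq j \leq d).
\end{equation}
Eliminating the last term between the cases $j = d-1$ and $j = d$ yields \eqref{eqkey}. Hence $\ell^d \Theta_{ab} \in \mathcal{A}$.

We now know that $\ell_B^d\, \Theta_A \in \mathcal{A}$ for all $d \geq 0$, all $A$ and all diagonal $B$. By Lemma \ref{lemconj} the same holds for all diagonalizable $B$. These matrices are dense in $M$ and finite-dimensional subspaces are closed, so it holds for all $B$. By polarization, the powers of linear forms span $\CC[M]$.
\end{proof}

The next lemma is the matrix case of Dixmier's division theorem \cite[Th\'eor\`eme 2.4]{D}. We include the usual cohomological proof. It relies on the extension theorem of Riemann and Scheja \cite{S}: \emph{if $Z$ is an analytic subset of codimension at least three in a complex manifold $\Omega$, then the restriction $H^q(\Omega, \hol) \to H^q(\Omega \setminus Z, \hol)$ is bijective for $q = 0, 1$.}

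\begin{lemma}
\label{lemdivision}
Every fibre-preserving field $V$ on a Stein domain $\Omega \subseteq M$ has the form $V(X) = [g(X), X]$ with $g \colon \Omega \to M$ holomorphic.
\end{lemma}

\begin{proof}
The functions $\tr X^{k+1}$ are polynomials in $\pi$, so $V$ annihilates them. This means that $\tr(X^k V(X)) = 0$ for all $k \geq 0$.

Let $Z$ be the algebraic set on which $I, X, \dots, X^{n-1}$ are linearly dependent. Each $X \in Z$ has an eigenspace of dimension at least two, so it is a scalar matrix plus a matrix of rank at most $n-2$. The latter matrices have codimension four, so $Z$ has codimension at least three.

For $X \notin Z$ the kernel of $A \mapsto [A, X]$ has the basis $I, X, \dots, X^{n-1}$. This map is skew for the trace form, so its image is the orthogonal complement of its kernel and contains $V(X)$. Since its rank is constant, the equation $V = [g_i, X]$ has holomorphic solutions $g_i$ on the members of an open cover of $\Omega \setminus Z$. On overlaps, $g_i - g_j = \sum_{k<n} c_{ij}^k X^k$ with holomorphic cocycles $(c_{ij}^k)$. By Scheja's theorem and Cartan's Theorem B, $H^1(\Omega \setminus Z, \hol) = 0$, so we can write $c_{ij}^k = c_i^k - c_j^k$. The maps $g_i - \sum_{k<n} c_i^k X^k$ then glue to a solution on $\Omega \setminus Z$, which extends across $Z$.
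\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfibred}]
Write a given fibre-preserving field on $\Omega$ as $[g(X), X]$ and approximate $g$ by polynomial maps.\footnote{As in \cite{AK}, Runge domains are understood to be Stein. If one only requires polynomials to be dense in $\hol(\Omega)$, the proof of Lemma \ref{lemdivision} applies unchanged on the envelope of holomorphy of $\Omega$, and one restricts $g$ to $\Omega$.} This shows that $\mathcal{L}$ is dense among the fibre-preserving fields. By Proposition \ref{propmain}, $\mathcal{L}$ is generated by overshear fields. They are complete on $\Omega$, since a union of fibres of $\pi$ is invariant under conjugation.

The spectral ball satisfies the hypotheses. It is a union of fibres, it is Stein because $\rho$ is continuous and plurisubharmonic \cite{Ve}, and it is Runge because it is balanced.
\end{proof}

We quote the normalization of automorphisms from \cite[Theorems 2--4 and the corollary to Theorem 4]{RW}.

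\begin{theorem}[Ransford--White]
\label{thmRW}
Every automorphism of $\Omega_n$ can be written as $F \circ h$, where $h$ is a M\"obius transformation and $F \in \Aut(\Omega_n)$ satisfies $F(0) = 0$ and $\pi \circ F = \pi$. The derivative $F'(0)$ is $X \mapsto GXG^{-1}$ or $X \mapsto GX^{\mathsf{T}}G^{-1}$ for some $G \in \SL$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmdense}]
It suffices to approximate $F$ as in Theorem \ref{thmRW}. Conjugation by $G \in \SL$ is a composition of flow maps of the $\Theta_{ab}$. After composing $F$ with $F'(0)^{-1}$, we may therefore assume that $F'(0) = \id$. Put
\[
F_t(X) := t^{-1} F(tX) \quad (0 < t \leq 1), \qquad F_0 := \id .
\]
Since $F(0) = 0$, this map is holomorphic in $(t, X)$ near $[0,1] \times \Omega_n$. From $\pi_j(tX) = t^j \pi_j(X)$ we get $\pi \circ F_t = \pi$, so $F_t$ maps $\Omega_n$ to itself. The same construction applied to $F^{-1}$ gives its inverse.

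Differentiating $\pi \circ F_t = \pi$ shows that the fields $\dot F_t \circ F_t^{-1}$ are fibre-preserving. By the proof of Theorem \ref{thmfibred} they lie in the closure of $\mathcal{A}$. By Proposition \ref{propeuler}, $F = F_1$ is a limit of compositions of overshears.
\end{proof}

\section{Finitely many generators}
\label{secfinite}

Formula \eqref{eqkey} uses shear fields of arbitrarily high degree. They can be avoided by choosing other values of $j$ in \eqref{eqbracket}.

\begin{theorem}
The Lie algebra $\mathcal{L}$ is generated by the overshear fields
\[
\Theta_{ab}, \qquad x_{cc}\, \Theta_{ab}, \qquad x_{cc}\, \Xi_a, \qquad x_{cc}\, x_{ee}\, \Xi_a ,
\]
where the indices take all admissible values. In Theorem \ref{thmdense} it suffices to use the flow maps of these fields as shears and overshears.
\end{theorem}

\begin{proof}
Let $\mathcal{B} \subseteq \mathcal{L}$ be the subalgebra they generate. With $\ell, \Theta, \Xi$ as in the proof of Proposition \ref{propmain}, it contains $\Theta$, $\ell \Theta$, $\ell \Xi$ and $\ell^2 \Xi$. The cases $j = 1, 2$ of \eqref{eqbracket} give
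\[
2\, \ell^d \Theta = 2\, [\ell^{d-1} \Theta, \ell \Xi] - [\ell^{d-2} \Theta, \ell^2 \Xi] \qquad (d \geq 2),
\]
so $\ell^d \Theta \in \mathcal{B}$ for all $d$. If $B$ is diagonal, then every commutator $[B, C]$ is a linear combination of the $E_{ab}$ with $a \neq b$. Hence $\ell_B^d\, \Theta_{[B,C]} \in \mathcal{B}$. By Lemma \ref{lemconj} and continuity, this holds for all $B, C \in M$.

It remains to see that these fields span $\mathcal{L}$. Equip the space of homogeneous polynomial maps $P = \sum_{|\alpha| = d} P_\alpha x^\alpha \colon M \to M$ with the classical Fischer inner product
\[
\langle P, Q \rangle := \sum_{|\alpha| = d} \frac{\alpha!}{d!} \tr(P_\alpha Q_\alpha^*) .
\]
The multinomial theorem gives $\langle P, \ell_{B^*}^d A \rangle = \tr(P(B) A^*)$. Let $U$ be the span of the maps $\ell_B^d \cdot [B, C]$. If $P \perp U$, then for all $B$ and $C$,
\[
0 = \langle P, \ell_{B^*}^d \cdot [B^*, C^*] \rangle = \tr(P(B) [C, B]) = \tr([B, P(B)]\, C) .
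\]
Thus the field $[P(X), X]$ vanishes for $P \in U^\perp$, while it lies in $\mathcal{B}$ for $P \in U$. Hence $\mathcal{B} = \mathcal{L}$.

The proof of Theorem \ref{thmdense} works for any set of overshear fields which contains the $\Theta_{ab}$ and generates $\mathcal{L}$. This gives the last assertion.
\end{proof}

\begin{remark}
The proof of Proposition \ref{propmain} applies to the adjoint action on any complex semisimple Lie algebra. One replaces the trace form by the Killing form, the diagonal matrices by a Cartan subalgebra, and the pair $E_{ab}$, $E_{aa} - E_{bb}$ by a root vector and its coroot.
\end{remark}

\end{document}
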